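\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\title[Betti numbers in odd and zero characteristic]{Moduli spaces of vector bundles over a real curve: Betti numbers in odd and zero characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
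\newcommand{\Coh}{\mathcal{C}oh}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\epsilon}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\begin{abstract}
We compute the Betti numbers, over every field of characteristic other than two, of the moduli spaces of real bundles of odd rank and coprime degree over an arbitrary real curve. We do the same in every even rank for bundles that are non-orientable over exactly one real circle, provided that this circle does not separate the curve. These spaces have no odd torsion, and their cohomology is a quotient of that of the complex moduli space. In genus at least four, no other topological type has the last property.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq 2$ with an anti-holomorphic involution $\sigma$. The components of $\Sigma^\sigma$ are called \emph{real circles}. A \emph{real bundle} is a holomorphic vector bundle $E$ with an anti-holomorphic, fibrewise antilinear involution $\tau$ covering $\sigma$. Its topological type is the triple $(r,d,w)$, where $r$ is the rank, $d$ is the degree, and $w=(w_C)$ lists the Stiefel--Whitney numbers of $E^\tau$ over the real circles $C$. The only constraint is $\sum w_C\equiv d \bmod 2$ \cite{BHH}. We call $C$ \emph{odd} if $w_C=1$.

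For coprime $r$ and $d$, the stable real bundles of a given type form a closed manifold $M(r,d,w)$, which is a component of the real locus of the complex moduli space $M(r,d)$ \cite{BHH,S}. The remaining components consist of quaternionic bundles. They occur only in odd rank, and a tensor product identifies them with spaces of real bundles \cite[\S 1]{B1}.

The $\Z/2$-Betti numbers of $M(r,d,w)$ were found by Baird \cite{B1} and by Liu--Schaffhauser \cite{LS}. Later results with these coefficients appear in \cite{BS,DN}. For other coefficients, Baird \cite{B3} determined the cohomology of $M(2,d,w)$, except when the odd circles separate $\Sigma$. In \cite{B4} he studied the fixed determinant spaces, obtaining their Betti numbers in rank two and odd genus, and in an initial range of degrees in higher rank. We know of no complete calculation in any rank above two.

To state our result, put
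$$\Pi_r=\frac{\prod_{k=1}^r(1+t^{2k-1})^g}{\prod_{j=1}^{(r-1)/2}(1-t^{4j})^2}\qquad (r\text{ odd}),$$
$$\Pi_r=(1+t^{2r-1})^{g-1}\,\Pi_{r-1},\qquad \kappa_r=\frac{t^{r-1}(1+t)}{1-t^{2r}}\qquad (r\text{ even}).$$
Let $\langle x\rangle\in(0,1]$ be the representative of $x$ modulo $1$. For a composition $\rho=(r_1,\dots,r_\ell)$ of $r$ with partial sums $s_i$, and for $\eta\in\{0,1\}^{\ell-1}$, put
$$W(\rho,\eta)=t^{(g-1)\sum_{i<j}r_ir_j}\prod_{i=1}^{\ell}\Pi_{r_i}\prod_{i=1}^{\ell-1}\frac{t^{2(r_i+r_{i+1})\langle \eta_i/2-s_id/2r\rangle}}{1-t^{2(r_i+r_{i+1})}}.$$

\begin{thm}\label{main}
Let $\gcd(r,d)=1$ and let $\Bbbk$ be a field of characteristic other than $2$.
\begin{itemize}
\item[(I)] Let $r$ be odd, with $(\Sigma,\sigma)$ and $w$ arbitrary. Then
$$P_t(M(r,d,w);\Bbbk)=\sum_{\rho\,:\ \text{all }r_i\text{ odd}}(-t)^{-(\ell-1)/2}\,W(\rho,0),$$
where $W$ is formed with $d$ replaced by an even integer congruent to it modulo $r$.
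\item[(II)] Let $r$ be even. Suppose that there is exactly one odd circle $C_0$, and that $\Sigma\setminus C_0$ is connected. Then
$$P_t(M(r,d,w);\Bbbk)=\sum_{\rho\,:\ \text{all }r_i\text{ even}}\ \sum_{\eta}(-1)^{\ell-1}(-t)^{-(\nu-1)/2}\,W(\rho,\eta)\prod_{i\,:\,\eta_i=\eta_{i-1}}\kappa_{r_i},$$
where $\eta_0=0$, $\eta_\ell=1$, and $\nu$ counts the $i\in\{1,\dots,\ell\}$ with $\eta_i\neq\eta_{i-1}$.
\end{itemize}
In both cases $H^*(M(r,d,w);\Z)$ has no odd torsion, and the restriction map
\begin{equation}\label{res}
H^*(M(r,d);\Bbbk)\rightarrow H^*(M(r,d,w);\Bbbk)
\end{equation}
is surjective.
\end{thm}

Thus in odd rank these Betti numbers do not depend on $\sigma$, although the $\Z/2$-Betti numbers do. For example, over every real curve,
\begin{equation}\label{rank3}
P_t(M(3,d,w);\Bbbk)=(1+t)^g\,\frac{(1+t^3)^g(1+t^5)^g-t^{3g}(1+t)^{2g}}{(1-t^4)^2}.
\end{equation}
If $\Sigma$ has at most two real circles and no single circle separates it, the theorem covers every component in every rank. The hypotheses are also necessary for the last assertion.

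\begin{thm}\label{converse}
Let $g\geq4$ and $\gcd(r,d)=1$. If $(r,d,w)$ satisfies neither {\rm (I)} nor {\rm (II)}, then (\ref{res}) is not surjective for $\Bbbk=\Q$.
\end{thm}

We do not determine the Betti numbers of these remaining even rank types, nor the orders of the $2$-primary torsion.

\subsection{The Atiyah--Bott argument away from two}

The calculations of \cite{B1,LS} follow Atiyah--Bott \cite{AB}: the Harder--Narasimhan stratification is equivariantly perfect because scalars act non-trivially on the normal bundles. The real scalars $\R^*$ have no cohomology once $2$ is inverted, so this reason is lost. The normal bundles may also be non-orientable.

We divide bundles into \emph{even} and \emph{odd} ones, by rank in case (I) and by degree in case (II), and remove one type of destabilizing subbundle $F\subset E$ at a time. The step turns out to be \emph{antiperfect}, in the sense of Ho--Liu \cite{HL}, when $F$ and $E/F$ are both odd. It is perfect otherwise. The Atiyah--Bott lemma is replaced by the statement that a top Chern class acts injectively on the twisted cohomology attached to even bundles, which we prove using Hecke modifications.

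The induction requires different thresholds of instability for even and odd subbundles. Such conditions are not captured by open unions of Harder--Narasimhan strata, so we use spaces of weighted filtrations. These are a geometric form of the inversion of the Atiyah--Bott recursion due to Zagier \cite{Z} and Laumon--Rapoport \cite{LR}. Orlik \cite{O} used complexes of a similar kind for period domains.

\subsection{Summary}

In \S\ref{HN} we construct the spaces of weighted filtrations and the exact sequences relating them. In \S\ref{gauge} we compute the twisted cohomology of the classifying spaces of real gauge groups, by the method of \cite{B1,B3,B4}. The main induction occupies \S\ref{perf}. The two theorems are deduced in \S\ref{betti}. Appendix \ref{app} lists the properties (A1)--(A5) of Borel--Moore homology that we use.

\textbf{Notation:} Coefficients lie in a field $\Bbbk$ of characteristic other than $2$. A class $\eps\in H^1(X;\Z/2)$ also denotes the associated rank one local system. Bundles, subbundles and subsheaves on $\Sigma$ are real unless we say otherwise. We fix a non-real point $q$ and put $\fq=q+\sigma(q)$.

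\section{The Harder--Narasimhan stratification}\label{HN}

\subsection{Stacks of real bundles}

The \emph{class} of a bundle is the pair $y=(r,d)$. Let $\B(r,d,w)$ be the stack of real bundles of type $(r,d,w)$, and let $\B(y)$ be the disjoint union over all $w$. An upper bound on the slopes of subbundles defines a \emph{bounded} open substack $\U$. For $m\gg0$, the bundles $E\in \U$ equipped with a basis of $H^0(E(m\fq))^\tau\cong\R^N$ form a manifold $R$, open in the real points of a Quot scheme, and $\U=[R/GL_N(\R)]$. The same $R$ is the quotient by the real gauge group of a frame bundle over an open set of real holomorphic structures. It follows that $\B(r,d,w)$ has the cohomology of the classifying space $B\G(r,d,\tau)$ of \cite{B1}.

Write $e=c_r(E_q)\in H^{2r}(\B(y))$. Since $E_{\sigma(q)}$ is conjugate to $E_q$ and $\Sigma$ is connected,
\begin{equation}\label{oddchern}
c_k(E_q)=0\quad\text{for odd }k.
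\end{equation}

Let $y=z_1+\dots+z_\ell$ with $z_i=(r_i,d_i)$, $r_i>0$, and partial sums $(s_i,\delta_i)$. Let $\B(z_1,\dots,z_\ell)$ be the smooth stack of bundles with a filtration whose graded pieces $D_i$ are bundles of class $z_i$. It maps to $\prod\B(z_i)$ by a tower of vector bundle stacks. Its map to $\B(y)$ has virtual normal bundle $-\sum_{i<j}R\Gamma(D_i^*\otimes D_j)^\tau$, of rank
\begin{equation}\label{codim}
c(z_1,\dots,z_\ell)=(g-1)\sum_{i<j}r_ir_j+\sum_{i=1}^{\ell-1}(r_i+r_{i+1})\Big(\delta_i-\frac{s_id}{r}\Big).
\end{equation}

\subsection{Orientations}

Define classes in $H^1(\B(y);\Z/2)$ by
$$\lambda(E)=w_1(\det R\Gamma(E)^\tau),\qquad x_C(E)=w_1(E_p^\tau)\quad(p\in C).$$
Both are additive in exact sequences. For line bundles $\lambda$ was computed by Okonek--Teleman \cite{OT}; see also \cite[\S3]{B3}. We need only the following two facts.

\begin{lem}\label{orient}
For families $F$ and $Q$ of ranks $s$ and $s'$,
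$$\lambda(F^*\otimes Q)=s'\lambda(F)+s\lambda(Q)+\sum_C\big(w_C(Q)x_C(F)+w_C(F)x_C(Q)\big).$$
\end{lem}

\begin{proof}
Twisting a family by a point of $C$ adds $x_C$ to $\lambda$, and twisting by a pair of conjugate points adds nothing. Hence $\lambda(E\otimes L)=\lambda(E)+\sum w_C(L)x_C(E)$ for a fixed line bundle $L$. The canonical bundle has $w=0$, so Serre duality gives $\lambda(F^*)=\lambda(F)$. It suffices to check the formula with one of $F,Q$ held fixed. The fixed bundle can be deformed to a sum of line bundles, and then the formula follows.
\end{proof}

\begin{lem}\label{loops}
On $\B(r,d,w)$ the classes $x_C$ are linearly independent. If $r\geq2$ or $\Sigma\setminus\Sigma^\sigma$ is connected, then $\lambda$ is not in their span. If $r=1$, then for each $C$ there is a loop on which $x_C=1$, $\lambda=w_C+1$, and the other $x_{C'}$ vanish.
\end{lem}

\begin{proof}
Fix a line bundle $L$ and let $p$ run around $C$. On the loop $L(p)$ only $x_C$ is non-zero among the $x_{C'}$, and $\lambda$ takes the value $w_C(L)=w_C(L(p))+1$. This proves the last assertion, and adding a fixed summand proves the first.

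Suppose that $r\geq 2$ and $p$ is a real point. Fix $E'$ and let the modification $E'\subset E\subset E'(p)$ of length one run through a projective line in $\mathbb P((E'_p)^\tau)$. Then $E/E'$ is the M\"obius bundle, so $\lambda=1$, while all $x_C$ vanish. Finally, if $q_t$ is a path from $q$ to $\sigma(q)$ in $\Sigma\setminus\Sigma^\sigma$, use $L(q_t+\sigma(q_t))$ plus a fixed summand. The real sections of $L(q_t+\sigma(q_t))/L$ form a complex line with antilinear monodromy, so again $\lambda=1$ and all $x_C$ vanish.
\end{proof}

We work in three cases, each with its own local system $\eps$ on the stacks $\B(r,d,w)$ and its own \emph{parity} $|y|\in\Z/2$:
$$\begin{array}{lll}
\text{(I)}&\eps=(r+1)\lambda+\sum w_Cx_C,&|y|=r\bmod2,\\[2pt]
\text{(II)}&\eps=r\lambda+x+\sum w_Cx_C,&|y|=d\bmod2,\\[2pt]
\text{(II$'$)}&\eps=r\lambda+\sum w_Cx_C,&|y|=d\bmod2.
\end{array}$$
In (II) and (II$'$) we fix a real circle $C_0$ with connected complement and put $x=x_{C_0}$. Case (II$'$) is auxiliary. The words even and odd, applied to a class or a bundle, refer to this parity. By Lemma \ref{orient}, in each case
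\begin{equation}\label{mult}
\eps(E)+\sum_{i<j}\lambda(D_i^*\otimes D_j)=\sum_i\eps(D_i)\qquad\text{on }\B(z_1,\dots,z_\ell).
\end{equation}
Put $A(y)=H^*(\B(y);\eps)$.

\subsection{Weighted filtrations}

Let $\cP(s,\delta)\rightarrow\B(y)$ parametrize subbundles of rank $s$ and degree at least $\delta$. We topologize it as the quotient, under saturation, of the real points of the relative Quot schemes of subsheaves of rank $s$ and degree at least $\delta$. Two subsheaves have nested saturations exactly when the rank of their sum is the larger of their ranks, which is a closed condition. So $\cP(s,\delta)$ is Hausdorff and proper over $\B(y)$, and inclusion of subbundles is a closed relation. The subspace $\cP(s,\delta+1)$ is closed, with complement $\B(z,y-z)$ for $z=(s,\delta)$.

\begin{remark}\label{homeo}
Let $E(-\mathfrak d)\subset E'\subset E$ be a family of modifications along a fixed divisor $\mathfrak d$. The bijection $F\mapsto F\cap E'$ between subbundles is continuous in both directions, because it and its inverse are induced by the maps of Quot schemes $G\mapsto G(-\mathfrak d)$ and $G'\mapsto G'$.
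\end{remark}

Fix an irrational number $\mu$ and define the \emph{height} $h(F)=\deg F-\mu\rk F$. Distinct classes have distinct heights. If $F\vee G$ denotes the saturation of $F+G$, then
\begin{equation}\label{super}
h(F\vee G)+h(F\cap G)\geq h(F)+h(G).
\end{equation}
Let $E^+$ be the step of the Harder--Narasimhan filtration formed by the slopes greater than $\mu$. It has the largest height among subsheaves of $E$. So (\ref{super}) gives
\begin{equation}\label{plus}
h(G\vee E^+)\geq h(G),\qquad h(G\cap E^+)\geq h(G).
\end{equation}

\begin{definition}
A pair $\theta=(\theta_0,\theta_1)$ in $\R\cup\{\infty\}$ is \emph{admissible} for $y$ if $\theta_0\geq0$ and $\theta_{|y|}\geq h(y)$. In cases (II) and (II$'$) we also require $|\theta_0-\theta_1|\leq1$ or $\theta=(\infty,\infty)$. A subbundle or class $F$ is \emph{destabilizing} if $h(F)>\theta_{|F|}$.
\end{definition}

Neither $0$ nor $E$ is destabilizing. Raising the degree of a destabilizing class leaves it destabilizing, so the destabilizing subbundles of each rank $0<s<r$ form one of the spaces $\cP(s,\delta)$.

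Let $Y_\theta(y)\rightarrow\B(y)$ parametrize chains $F_1\subsetneq\dots\subsetneq F_{\ell-1}$ of destabilizing subbundles, possibly empty, with a weight $t_i>0$ attached to each $F_i$. A subbundle is dropped when its weight reaches zero. Precisely, $Y_\theta(y)$ is the closed subspace of nested tuples in the fibre product, over $s$, of the fibrewise open cones on the spaces $\cP(s,\delta)$. With the notation of Appendix \ref{app}, put
$$A_\theta(y)=\HH^*(Y_\theta(y);\eps).$$

The space $Y_\theta(y)$ is stratified by the smooth stacks $\B(z_1,\dots,z_\ell)\times\R_{>0}^{\ell-1}$. By (\ref{mult}), such a stratum has
\begin{equation}\label{stratum}
\HH^j=\big(A(z_1)\otimes\dots\otimes A(z_\ell)\big)^{j+\ell-1-c(z_1,\dots,z_\ell)}.
\end{equation}
By (\ref{codim}), only finitely many strata have codimension below a given bound. Lowering $\theta$ gives closed inclusions, and hence maps between the groups $A_\theta(y)$. In each degree an infinite threshold may be replaced by a large finite one. Note that $A_{(\infty,\infty)}(y)=A(y)$.

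The next lemma is a version of Quillen's conical contraction of posets \cite{Q2}. Some care is needed because $F\vee G$ is not continuous in $G$.

\begin{lem}\label{cone}
Let $\cS$ be a closed set of destabilizing subbundles of a fixed bundle, and let $Y(\cS)$ be its space of weighted chains. Suppose that some $F\in\cS$ satisfies $F\vee G\in\cS$ for all $G\in\cS$, or satisfies $F\cap G\in\cS$ for all $G\in\cS$. Then $H_c^*(Y(\cS))=0$.
\end{lem}

\begin{proof}
If a set of subbundles has a least element, its space of weighted chains has a factor $[0,\infty)$, so $H_c^*$ vanishes. Let $\cS_j$ be the closed set of those $G\in\cS$ which contain $F$ or have rank at most $j$. Then $\cS_0$ has least element $F$. The space $Y(\cS_j)\setminus Y(\cS_{j-1})$ maps to the set of $G\in\cS$ of rank $j$ not containing $F$. The fibre over $G$ has as a factor the weighted chains in $\{G'\in\cS_j: G'\supsetneq G\}$, and this set has least element $F\vee G$. Hence each difference has $H_c^*=0$, and so does $Y(\cS)$. For the second hypothesis, reverse the order.
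\end{proof}

\begin{prop}\label{support}
{\rm (1)} If $\theta$ is finite, then $A_\theta(y)$ may be computed over any sufficiently large bounded open substack.

{\rm (2)} If $\mu$ is slightly greater than $d/r$, then $A(y)\rightarrow A_{(0,0)}(y)$ is the restriction map to $H^*(\B^{ss}(y);\eps)$, where $\B^{ss}(y)$ is the semistable locus.
\end{prop}

\begin{proof}
(1) Put $K=|\theta_0|+|\theta_1|$. Suppose that the Harder--Narasimhan step $F\subset E$ formed by the slopes greater than $\mu+K$ is non-zero. Every non-zero quotient of $F$ has height greater than $K$, so $F$ is destabilizing. If $G$ is destabilizing and does not contain $F$, then $h(F\vee G)>h(G)+K$ by (\ref{super}), so $F\vee G$ is destabilizing. Apply Lemma \ref{cone} and (A4).

(2) The fibre of $Y_{(0,0)}(y)$ over a semistable bundle is a point. Over an unstable bundle, Lemma \ref{cone} applies with $F=E^+$, by (\ref{plus}).
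\end{proof}

\subsection{Walls}

A \emph{wall} consists of finite admissible pairs $\theta^-\leq\theta$ such that exactly one class $z$ of rank between $1$ and $r-1$ is destabilizing for $\theta^-$ but not for $\theta$, and $h(z)=\theta_{|z|}$. By lowering the two coordinates alternately, one passes from a finite admissible pair to any smaller one through finitely many walls and moves that do not change $Y_\theta(y)$.

At a wall, put $z'=y-z$ and $\theta'_i=\theta_{i+|z|}-h(z)$. Then $\theta$ is admissible for $z$ and $\theta'$ is admissible for $z'$. The open set $Y_{\theta^-}(y)\setminus Y_\theta(y)$ consists of the chains through a subbundle $F$ of class $z$. It is the product of $\R_{>0}$ with the pull-back of $Y_\theta(z)\times Y_{\theta'}(z')$ to $\B(z,z')$. Using (\ref{mult}) and (A1)--(A3), we get a long exact sequence
\begin{equation}\label{wall}
\dots\rightarrow\big(A_\theta(z)\otimes A_{\theta'}(z')\big)^{j-c(z,z')}\stackrel{\gamma}{\longrightarrow}A^j_\theta(y)\rightarrow A^j_{\theta^-}(y)\rightarrow\cdots.
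\end{equation}
The wall is \emph{perfect} if $\gamma$ is injective, and \emph{antiperfect} if $\gamma=0$.

\section{Real gauge groups}\label{gauge}

Forgetting $\tau$ and passing to $K$-theory gives a map $\B(y)\rightarrow Maps(\Sigma,\Z\times BU)$. We call a cohomology class \emph{tautological} if it is pulled back by this map. Write $b$ for the number of odd circles, and say that $w$ is \emph{separating} if the union of the odd circles disconnects $\Sigma$.

\begin{prop}\label{BG}
Let $\B=\B(r,d,w)$.
\begin{enumerate}
\item If $r$ is odd, then $P_t(\B)=\Pi_r$. If $r$ is even, then
$$P_t(\B)=\begin{cases}\Pi_r\,(1+t^{2r-1})/(1-t^{2r})&\text{if }b=0,\\ \Pi_r&\text{if $b>0$ and $w$ is not separating,}\\ \Pi_r\,(1+t^{2r-1})/(1-t^{2r-2})&\text{if $w$ is separating.}\end{cases}$$
\item If $r$ is even and $b=0$, then $e$ is not a zero divisor in $H^*(\B)$.
\item If $r$ is odd, or if $b=1$ and $w$ is not separating, then every class in $H^*(\B)$ is tautological.
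\item For $0\neq\omega\in H^1(\B;\Z/2)$ we have $H^*(\B;\omega)=0$, unless $r$ is even and $\omega$ is a sum of classes $x_C$ with $w_C=0$.
\end{enumerate}
\end{prop}

Part (1) is essentially contained in \cite{B3,B4}. We go through the calculation because the other parts depend on its details.

\begin{proof}
By \cite[\S6.1]{B1}, the curve is a union of two conjugate copies of a surface $X$ of genus $\hat g$ with $n$ boundary circles, where $2\hat g+n-1=g$. On each boundary circle $\sigma$ is the identity or the antipodal map, and $w$ is separating exactly when $b=n$. There is a homotopy pull-back square
\begin{equation}\label{square}
\begin{CD}
\B@>>> BMaps_0(X,U_r)\\ @VVV @VVV\\ \prod_{i=1}^nBLU_r^{\tau_i}@>>>\prod_{i=1}^nBL_0U_r,
\end{CD}
\end{equation}
where the $LU_r^{\tau_i}$ are the real gauge groups of the boundary circles, and the subscript $0$ means that boundary loops are contractible. The lower right space is simply connected. Its cohomology is the free graded commutative algebra on the Chern classes $c_{i,k}$, $1\leq k\leq r$, and their integrals $\bar c_{i,k}$ over the circles, $2\leq k\leq r$. The cohomology of the upper right space is obtained by imposing $c_{i,k}=c_{1,k}$ and $\sum_i\bar c_{i,k}=0$, and adjoining $2\hat g$ exterior generators in each degree $2k-1$, $1\leq k\leq r$. These descriptions follow from \cite[Prop.~2.20]{AB} over any field, as in \cite[\S4.1]{B1}.

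Next consider one real loop group (compare \cite{B2}). For an antipodal circle, $BLU_r^{\tau_i}$ is the loop space of $BK$ twisted by an automorphism $\phi$, where $K=U_r$ and $\phi$ is conjugation. For a real circle $C$, the double cover defined by $x_C$ has this form with $K=SO_r$, where $\phi$ is the identity if $w_C=0$ and conjugation by a reflection if $w_C=1$. The ring $H^*(BK)$ is polynomial on eigenvectors $c$ of $\phi^*$. In the Serre spectral sequence over $BK$, the corresponding generators of $H^*(K)$ transgress to $c-\phi^*c$. So the cohomology is free on the $\phi$-invariant generators and their integrals over the circle. The deck transformation acts trivially unless $r$ is even and $w_C=0$. In that case it negates the Euler class $\chi$ and its integral $\bar\chi$, and the invariants $\chi^2$, $2\chi\bar\chi$ are $\pm c_{i,r}$, $\pm\bar c_{i,r}$.

It follows that $H^*(BLU_r^{\tau_i})$ is the quotient of $H^*(BL_0U_r)$ in which $c_{i,k}$ and $\bar c_{i,k}$ are set to zero for odd $k$, and also for $k=r$ if the circle is odd.

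The Eilenberg--Moore spectral sequence of (\ref{square}) therefore has as second page the homology of a Koszul--Tate complex. This complex has exterior generators with differentials $c_{i,k}-c_{1,k}$ for $i\geq 2$, and divided power generators with differentials $\sum_i\bar c_{i,k}$ for $k\geq2$. It is a tensor product over $k$. If the classes of index $k$ are set to zero on exactly $j$ circles, the $k$th factor of the homology has series
$$\frac{(1+t^{2k-1})^g}{1-t^{2k}}\ \ (j=0),\qquad(1+t^{2k-1})^{g-1}\ \ (0<j<n),\qquad\frac{(1+t^{2k-1})^g}{1-t^{2k-2}}\ \ (j=n),$$
with no denominator for $k=1$. It lies in column zero if $j=0$ or $j=1<n$. The product of these series is the series in (1).

Over $\Q$ the spectral sequence collapses, because the three given spaces have free cohomology algebras and the diagram is therefore formal. The size of the second page does not depend on $\Bbbk$, and Betti numbers over $\Bbbk$ are at least those over $\Q$. So it collapses over $\Bbbk$ as well. This proves (1). It also proves (2), since in that case the second page is free over $\Bbbk[c_{1,r}]$.

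For (3), add trivial summands to reach a large odd rank. The induced map of second pages is onto, factor by factor. So every class comes from a component of the space $Maps^{\Z/2}(\Sigma,\Z\times BU)$ of equivariant maps, which we may translate to the identity component. The forgetful map from this $H$-space to $Maps(\Sigma,\Z\times BU)$, followed by $V\mapsto V\oplus\overline{\sigma^*V}$, is multiplication by $2$. This composite is an isomorphism on $\Bbbk$-cohomology, so the forgetful map is surjective on cohomology.

For (4), recall that a nilpotent space has no cohomology with coefficients in a non-trivial sign system, since a unipotent involution of a $\Bbbk$-vector space is trivial. The vertical fibre $\Phi$ in (\ref{square}) is a component of the space of based maps $X/\partial X\rightarrow BU_r$, so it is nilpotent. We may therefore assume that $\omega$ is trivial on $\Phi$. Then $\omega$ is a sum of classes $\omega_i$ from the spaces $BLU_r^{\tau_i}$. The left fibration is pulled back from a simply connected base, so its Serre spectral sequence begins with $H^*(\Phi)\otimes\bigotimes_iH^*(BLU_r^{\tau_i};\omega_i)$. The $i$th factor vanishes if $\omega_i$ is non-trivial on the fibre $K$. Otherwise $\omega_i$ is $0$ or $x_C$. For $\omega_i=x_C$ the factor vanishes unless the deck transformation acts non-trivially.
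\end{proof}

\begin{cor}\label{table}
The group $A(r,d)$ is zero except in the following cases.
$$\begin{array}{c|c|c|c|c}
\text{case}&(r,d)&w&\eps&P_t(A(r,d))\\ \hline
{\rm (I)}&r\text{ odd},\ d\text{ even}&0&0&\Pi_r\\
{\rm (II)}&r\text{ even},\ d\text{ odd}&w^0&0&\Pi_r\\
{\rm (II)}&r\text{ even},\ d\text{ even}&0&x&\kappa_r\Pi_r\\
{\rm (II')}&r\text{ even},\ d\text{ even}&0&0&\Pi_r(1+t^{2r-1})/(1-t^{2r})
\end{array}$$
Here $w^0$ has $C_0$ as its only odd circle, and only the listed $w$ contributes. If $y$ is odd, then $A(y)$ consists of tautological classes.
\end{cor}

\begin{proof}
Combine Proposition \ref{BG} with Lemma \ref{loops}. When $r=1$ in cases (II) and (II$'$), and $\Sigma\setminus\Sigma^\sigma$ is disconnected, use the loop attached to a real circle other than $C_0$. Such a circle exists because $\Sigma\setminus C_0$ is connected. The series in the third row is computed in Lemma \ref{chi} below.
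\end{proof}

Let $r$ and $d$ be even and choose $p\in C_0$. Let $\cH_p$ be the stack of inclusions $E'\subset E$ of colength one at $p$, with $E\in\B(r,d,0)$. The two projections
$$\B(r,d,0)\stackrel{\pi}{\longleftarrow}\cH_p\stackrel{\pi'}{\longrightarrow}\B(r,d-1,w^0)$$
are the projective bundles of $(E_p^\tau)^*$ and $(E_p')^\tau$, and $x(E)=x(E')$. Since $S^{r-1}\rightarrow\R P^{r-1}$ is an isomorphism on $\Bbbk$-cohomology, both projections have Gysin sequences. For $\omega\in\{0,x\}$ and a space $Y$ over $\B(r,d,0)$, the first reads
\begin{equation}\label{gysin}
\HH^{j-r}(Y;\omega+x)\stackrel{\chi}{\longrightarrow}\HH^j(Y;\omega)\stackrel{\pi^*}{\longrightarrow}\HH^j(\pi^{-1}Y;\omega)\rightarrow\HH^{j-r+1}(Y;\omega+x).
\end{equation}
Here $\chi\in H^r(\B(r,d,0);x)$ is the Euler class, and $\chi^2=\pm e$.

\begin{lem}\label{chi}
The series of $H^*(\B(r,d,0);x)$ is $\kappa_r\Pi_r$. For $\omega\in\{0,x\}$, the map $\pi^*:H^*(\B(r,d,0);\omega)\rightarrow H^*(\cH_p;\omega)$ is onto.
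\end{lem}

\begin{proof}
Let $P_\omega$ be the series of $H^*(\B(r,d,0);\omega)$. By Proposition \ref{BG} and the Gysin sequence of $\pi'$, the series of $H^*(\cH_p)$ and $H^*(\cH_p;x)$ are $\Pi_r$ and $t^{r-1}\Pi_r$. Multiplication by $\chi$ is injective on untwisted cohomology by Proposition \ref{BG}(2). So $\pi^*$ is onto for $\omega=x$, and $P_x=t^rP_0+t^{r-1}\Pi_r=\kappa_r\Pi_r$. Then $P_0-t^rP_x=\Pi_r$, which forces (\ref{gysin}) to break into short exact sequences for $\omega=0$ too.
\end{proof}

\section{Equivariant perfection and antiperfection}\label{perf}

This section proves the following theorem by induction on the rank.

\begin{thm}\label{induction}
In each of the three cases, let $y$ be a class and $\theta$ an admissible pair.
\begin{itemize}
\item[(a)] A wall $y=z+z'$ is antiperfect if $z$ and $z'$ are both odd, and is perfect otherwise.
\item[(b)] If $y$ is odd, then $A(y)\rightarrow A_\theta(y)$ is onto.
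\item[(c)] We have
$$P_t(A_\theta(y))=\sum(-1)^{\ell-1}(-t)^{-\lfloor\nu/2\rfloor}\,t^{c(z_1,\dots,z_\ell)}\prod_{i=1}^\ell P_t(A(z_i)).$$
The sum is over the decompositions $y=z_1+\dots+z_\ell$ into classes of positive rank whose proper partial sums are destabilizing, and $\nu$ is the number of odd $z_i$.
\item[(d)] If $y$ is even, then multiplication by $e$ is injective on $A_\theta(y)$.
\end{itemize}
\end{thm}

By (\ref{stratum}) and Corollary \ref{table}, an even class with $A_\theta(y)\neq0$ has even rank and even degree, and only $w=0$ contributes to it.

\subsection{Perfect walls}

\begin{lem}\label{perfect}
A wall is perfect if $z$ is even and $e$ is injective on $A_\theta(z)$. It is also perfect if $z'$ is even and $e$ is injective on $A_{\theta'}(z')$.
\end{lem}

\begin{proof}
Assume the first hypothesis. We may suppose that $z$ has even rank and degree. We must show that the map $A_{\theta^-}(y)\rightarrow A_\theta(z)\otimes A_{\theta'}(z')$ in (\ref{wall}) is zero.

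By Proposition \ref{support}, we may work over the bounded substacks $\U$, $\U_1$, $\U_2$ of $\B(y)$, $\B(z)$, $\B(z')$ defined by one large slope bound. Present them by manifolds $R$, $R_1$, $R_2$ using one twist $m\fq$, so that $\R^N=\R^{N_1}\oplus\R^{N_2}$ and $N_1$ is even. Direct summands of bundles in $\U$ have finitely many classes. We take $m$ so large that $z$ is the only such class with $h^0=N_1$ after twisting.

Let $T=T_1\times T_2$ be the standard maximal torus of $O_{N_1}\times O_{N_2}$. Its weights on $\C^N$ are $\pm u_i$, $\pm v_j$ and possibly $0$. Let $S\subset T_1$ be the diagonal circle, and let $Y$ be the pull-back of $Y_{\theta^-}(y)$ to $R$.

\textbf{Claim:} A power of $\Delta=\prod_{i\leq j}(u_i+u_j)\prod_{i,j}(u_i^2-v_j^2)$ annihilates $\HH^*_T(Y;\eps)$.

The endomorphisms of $\C^N$ that preserve a given quotient bundle and a given chain of subbundles form an algebra. Those which are also scalar on each weight space form a unital subalgebra of a product of copies of $\C$, and such a subalgebra is defined by equalities between coordinates. Hence every isotropy group of $T$ on $Y$ is an intersection of kernels of differences of weights. If it does not contain $S$, it lies in the kernel of one of the linear factors of $\Delta$. By (A5), it now suffices to show that $\HH_T^*(Y^S;\eps)=0$.

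A point of $R^S$ is a bundle $E=E_1\oplus E_0$, where $S$ acts trivially on $E_0$ and acts on $E_1$ through an endomorphism $J$ with $J^2=-1$. By the choice of $m$, the class of $E_1$ is $z$. The fibre of $Y^S$ is $Y(\cS)$, where $\cS$ consists of the destabilizing subbundles $G=G_1\oplus G_0$ with $JG_1=G_1$. A $J$-invariant subbundle has even rank and degree, because $\tau$ exchanges its two eigenbundles. So it is even. The subbundle $F=E_1^+$ is $J$-invariant and $h(F)\geq h(z)>\theta_0^-$, so $F\in\cS$. For $G\in\cS$, the subbundle $F\vee G=(F\vee G_1)\oplus G_0$ has the same parity as $G$, and its height is no smaller by (\ref{plus}). So it lies in $\cS$. Lemma \ref{cone} and (A4) prove the claim.

Let $V_1$ and $V_2$ be the $T_1$- and $T_2$-equivariant versions of $A_\theta(z)$ and $A_{\theta'}(z')$. They contain these groups by (A5). Let $\zeta\in V_1\otimes V_2$ be the image of an element of $A_{\theta^-}(y)$. It is obtained from a class in $\HH^*_T(Y;\eps)$ by an open restriction, followed by pull-back along the $T$-equivariant direct sum map from $R_1\times R_2$. Hence a power of $\Delta$ kills $\zeta$.

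Suppose that $\zeta\neq0$. Expand it in a homogeneous basis of $V_2$, and let $\zeta_1\in A_\theta(z)$ be a non-zero coefficient of a basis element of least possible degree. Then $\zeta_1$ is killed by a power of $\Delta|_{v=0}$, and so by a power of $\prod_{i\leq j}(u_i+u_j)$. It is invariant under the Weyl group of $O_{N_1}$, which contains all sign changes. So it is killed by powers of all the polynomials
$$\prod_{i\leq j}(a_iu_i+a_ju_j),\qquad a_i=\pm1.$$
These have no common zero over $\bar\Bbbk$ with all $u_i\neq0$, because signs can be chosen so that no two of the numbers $a_iu_i$ are opposite. By the Nullstellensatz, $\zeta_1$ is killed by a power of $\prod u_i^2$. Up to sign, this is the top Chern class of the complex vector bundle over $\U_1$ with fibre $H^0(F(m\fq))$ at $F$.

For large $k$ this vector bundle embeds in the bundle of jets $F(m\fq)|_{kq}$, whose top Chern class is $e^k$. So $\prod u_i^2$ divides $e^k$, and a power of $e$ kills $\zeta_1$. This contradicts the hypothesis.

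Under the second hypothesis, exchange the roles of $\R^{N_1}$ and $\R^{N_2}$. Now $E_1$ has class $z'$ and $E_0$ has class $z$. Take $F=E_1^+\oplus E_0$, which has the parity of $z$ and height at least $h(z)$. Then $F\cap G=(E_1^+\cap G_1)\oplus G_0$ lies in $\cS$ by (\ref{plus}), and the second form of Lemma \ref{cone} applies. The rest is unchanged.
\end{proof}

\subsection{Antiperfect walls}

\begin{lem}\label{extend}
Let $y=z+z'$ with $z=(s,\delta)$ and $z'$ both odd. Every class in $\HH^*(\B(z,z');\eps)$ extends to a class in $\HH^*(\cP(s,\delta);\eps)$ whose push-forward to $A(y)$ is zero.
\end{lem}

\begin{proof}
Up to a shift, the given group is $A(z)\otimes A(z')$. In case (II$'$) it is zero. In the other cases, Corollary \ref{table} shows that it comes from one component and consists of tautological classes of $F$ and $Q=E/F$. On this component all coefficients in the definitions of $\eps(F)$ and $\eps(Q)$ are zero, and $w(E)=0$.

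Let $\Coh$ be the smooth stack of real coherent sheaves of class $y$ whose determinant has $w=0$. Let $\mathcal F$ be the stack of exact sequences $0\rightarrow F\rightarrow E\rightarrow Q\rightarrow0$ of coherent sheaves with the given invariants. It is smooth, and proper over $\Coh$. Over bounded open substacks the universal sheaves have two-term resolutions by vector bundles. So tautological classes extend to $\mathcal F$, and Lemma \ref{orient} and (\ref{mult}) hold there by additivity. Thus $\HH^*(\mathcal F;\eps)$ is the untwisted cohomology of $\mathcal F$, up to a shift, and our class extends to it.

Restrict this extension to the part over $\B(y)$ and push it forward by saturation. This gives the required extension to $\cP(s,\delta)$. In case (I) we are done, because $A(y)=0$.

In case (II), the push-forward to $A(y)$ is the restriction of a class $\zeta\in H^j(\Coh;x)$. Let $\U\subset\B(r,d,0)$ be bounded and let $L=\mathcal O(-m\fq)$ with $m\gg0$. Let $\widetilde\U\rightarrow\U$ be the complement of the zero section in the vector bundle $\mathrm{Hom}(L,E)^\tau$. Pull-back to $\widetilde\U$ is injective in degree $j$, since this bundle has large rank. Scaling the extension $0\rightarrow L\rightarrow E\rightarrow E/L\rightarrow0$ gives a homotopy from $\widetilde\U\rightarrow\Coh$ to the map classifying $L\oplus E/L$. The latter extends to $\widetilde\U\times B(\Z/2)$, where $\Z/2$ acts by $-1$ on $L$. The class $x$ is non-trivial on $B(\Z/2)$, so this product has no cohomology with coefficients in $x$. Hence $\zeta$ vanishes on $\U$.
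\end{proof}

\begin{lem}\label{antiperfect}
A wall with $z$ and $z'$ odd is antiperfect, provided that $A(z)\rightarrow A_\theta(z)$ and $A(z')\rightarrow A_{\theta'}(z')$ are onto.
\end{lem}

\begin{proof}
The fibrewise open cone on $\cP(s,\delta)$ is a closed subspace of $Y_{\theta^-}(y)$. It is the union of $\B(y)$ and $\R_{>0}\times\cP(s,\delta)$, and the connecting map for this decomposition is the push-forward to $A(y)$. By Lemma \ref{extend}, every element of $A(z)\otimes A(z')$ lifts to the cone. So its image in $A_\theta(z)\otimes A_{\theta'}(z')$ lifts to $A_{\theta^-}(y)$, and is killed by $\gamma$.
\end{proof}

\subsection{Hecke modifications at a non-real point}

In this subsection we are in case (I), with $r$ and $d$ even. Fix an odd rank $s$, and put
$$P_\delta=\HH^*(\cP(s,\delta);\eps),\qquad G_\delta=\HH^*\big(\cP(s,\delta)\setminus\cP(s,\delta+1);\eps\big).$$
For odd $\delta$ we have $G_\delta=0$. For even $\delta$, Lemma \ref{extend} gives exact sequences
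$$0\rightarrow P_{\delta+2}\rightarrow P_\delta\rightarrow G_\delta\rightarrow0.$$

\begin{lem}\label{shift}
We have $eP_\delta=P_{\delta+2}$.
\end{lem}

\begin{proof}
We may take $\delta$ even. Put $z=(s,\delta)$ and $z'=y-z$. By (\ref{oddchern}), $e$ vanishes on $\B(z,z')$, so it induces a map $G_\delta\rightarrow G_{\delta+2}$. By (\ref{codim}) we have $P_t(G_{\delta+2})=t^{2r}P_t(G_\delta)$, and the filtration of $P_\delta$ is finite in each degree. It therefore suffices to prove that the induced map is injective for every even $\delta$. So let $\zeta\in P_\delta$ satisfy $e\zeta\in P_{\delta+4}$. We show that $\zeta$ vanishes in $G_\delta$.

We use the following fact twice. Let $V'\subset V$ be complex vector bundles such that the top Chern class of $V'$ is zero. Then every class on $V\setminus0$ restricts on $V\setminus V'$ to a pull-back from the base. Indeed, $V\setminus V'$ retracts to the sphere bundle of $V/V'$, and restriction multiplies the fibre integral by the top Chern class of $V'$.

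Let $\pi:\cH_q\rightarrow\B(y)$ be the bundle of non-zero covectors $\phi\in E_q^*$. Let $E'\subset E$ be the common kernel of $\phi$ and of its conjugate at $\sigma(q)$. Choose a local section with $\phi$-value $1$ and multiply it by a fixed local coordinate at $q$. This defines a non-zero vector $v\in E'_q$, and $(E,\phi)\mapsto(E',v)$ identifies $\cH_q$ with the bundle of non-zero vectors over $\B(r,d-2)$. We have $\eps(E)=\eps(E')$. For a subbundle $F\subset E$ put $F'=F\cap E'$. Either $\phi$ vanishes on $F_q$, and then $F'=F$ and $v\notin F'_q$; or it does not, and then $\deg F'=\deg F-2$ and $v\in F_q'$.

Let $\cP^\circ\subset\cP(s,\delta)$ be the open set where $\deg F\leq\delta+2$. Let $Z_{i,j}\subset\pi^{-1}\cP^\circ$ be the locus where $\deg F=i$ and $\deg F'=j$. By Remark \ref{homeo}, $j$ is upper semicontinuous. Since $e\zeta$ vanishes on $\cP^\circ$, the Gysin sequence gives a class $\xi\in\HH^*(\pi^{-1}\cP^\circ;\eps)$ whose fibre integral is $\zeta|_{\cP^\circ}$.

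The open set $Z_{\delta,\delta-2}$ is the bundle $E_q^*\setminus Q_q^*$ over $\B(z,z')$, where $Q=E/F$ has odd rank. By the fact above, $\xi$ restricts there to a pull-back from $G_\delta$. Since $P_\delta\rightarrow G_\delta$ is onto, we may subtract a pull-back from $\xi$ and assume that this restriction is zero. Also $\HH^*(Z_{\delta+1,\delta-1};\eps)=0$, because $G_{\delta+1}=0$. So $\xi$ comes from the closed set where $j\geq\delta$. Restricting from that closed set to its open subset $Z=\{j=\delta\}$ gives a class $\xi'$ on $Z$. By construction, the image of $\zeta$ in $G_\delta$ is the fibre integral of $\xi'|_{Z_{\delta,\delta}}$ along
\begin{equation}\label{lastfibre}
Z_{\delta,\delta}=Q_q^*\setminus0\longrightarrow\B(z,z').
\end{equation}

Now describe $Z$ in terms of $E'$. It is the bundle $E'_q\setminus0$ over $\B(z,z'')$, where $z''=z'-(0,2)$, and $Z_{\delta,\delta}$ is its open subset $E'_q\setminus F'_q$. Since $F'$ has odd rank, $\xi'|_{Z_{\delta,\delta}}$ is pulled back from $A(z)\otimes A(z'')$. By Corollary \ref{table}, it is a sum of products of tautological classes of $F$ and of $Q'=E'/F$. But $Q/Q'$ is trivialized by $\phi$, so the $K$-theory classes of $Q$ and $Q'$ differ by a constant. Hence $\xi'|_{Z_{\delta,\delta}}$ is also a pull-back along (\ref{lastfibre}), and its fibre integral is zero.
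\end{proof}

\begin{lem}\label{injI}
In case {\rm (I)}, statements {\rm (a)} and {\rm (c)} in rank $r$ imply {\rm (d)} in rank $r$.
\end{lem}

\begin{proof}
Write $\theta=(\alpha,\beta)$. The chains in $Y_{(\infty,\beta)}(y)$ consist of subbundles of odd rank. Unless a chain has exactly one member, it has a graded piece of even rank, and (\ref{stratum}) vanishes. Hence, up to a shift by one, $A_{(\infty,\beta)}(y)$ is the direct sum over odd $s$ of the groups $\HH^*(\cP(s,\delta_s);\eps)$, where $\delta_s$ is the least integer greater than $\beta+\mu s$. By Lemma \ref{shift}, $eA_{(\infty,\beta)}(y)$ is the image of the top arrow in
$$\begin{CD}
A_{(\infty,\beta+2)}(y)@>>>A_{(\infty,\beta)}(y)\\ @VVV @VVV\\ A_{(\alpha,\beta+2)}(y)@>>>A_{(\alpha,\beta)}(y).
\end{CD}$$
Since $y$ is even, (a) shows that the vertical arrows are onto and that the bottom arrow is injective. So $eA_{(\alpha,\beta)}(y)\cong A_{(\alpha,\beta+2)}(y)$.

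In a non-zero term of (c) all the ranks $r_i$ are odd, so the odd partial sums are those of odd index. Raising each of their degrees by $2$ matches the terms for $(\alpha,\beta)$ with those for $(\alpha,\beta+2)$. It raises (\ref{codim}) by $2\sum_{i\text{ odd}}(r_i+r_{i+1})=2r$. Therefore $P_t(eA_\theta(y))=t^{2r}P_t(A_\theta(y))$, and $e$ is injective.
\end{proof}

\subsection{Hecke modifications at a real point}

\begin{lem}\label{injII}
Statements {\rm (a)} and {\rm (b)} in rank $r$, in cases {\rm (II)} and {\rm (II$'$)}, imply {\rm (d)} in rank $r$ in both cases.
\end{lem}

\begin{proof}
Write $A$ for the groups in case (II) and $A'$ for those in case (II$'$). The groups $A'_\theta$ of an odd class vanish, by (\ref{stratum}) and Corollary \ref{table}. Let $r$ and $d$ be even, put $y'=(r,d-1)$, and fix a finite $\alpha\geq\max(0,h(y))$. By (\ref{wall}), the group $A'=A'_{(\alpha,\beta)}(y)$ does not depend on $\beta\in[\alpha-1,\alpha+1]$. By (a) there are inclusions
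\begin{equation}\label{incl}
A_{(\alpha,\alpha+1)}(y)\subset A_{(\alpha,\beta)}(y)\subset A_{(\alpha,\alpha-1)}(y).
\end{equation}
Since $\chi^2=\pm e$, it suffices to prove that the two maps
\begin{equation}\label{twomaps}
\chi:A'\rightarrow A_{(\alpha,\alpha+1)}(y),\qquad\chi:A_{(\alpha,\alpha-1)}(y)\rightarrow A'
\end{equation}
are injective.

Over $\cH_p$, consider
$$Y^+=\pi^{-1}Y_{(\alpha,\alpha+1)}(y),\quad Y'=\pi'^{-1}Y_{(\alpha,\alpha-1)}(y'),\quad Y^-=\pi^{-1}Y_{(\alpha,\alpha-1)}(y).$$
Let $\delta_s$ be the least even integer greater than $\alpha+\mu s$, and put $F'=F\cap E'$. The conditions on a subbundle of rank $s$ in these three spaces are
$$\deg F\geq\delta_s,\qquad\deg F'\geq\delta_s-1,\qquad\deg F\geq\delta_s-1.$$
By Remark \ref{homeo} we have closed inclusions $Y^+\subset Y'\subset Y^-$.

\textbf{Claim:} They induce isomorphisms $\HH^*(Y^+;x)\cong\HH^*(Y';x)$ and $\HH^*(Y';0)\cong\HH^*(Y^-;0)$.

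Stratify by the classes $z_1,\dots,z_\ell$ of the graded pieces $D_j$ of $E$, and by the least $i$ with $F_i\not\subset E'$, where $F_0=0$ and $F_\ell=E$. Apart from the weights, a stratum is a vector bundle over the projective bundle of $(D_{i,p}^\tau)^*$ on $\B(z_1,\dots,z_\ell)$. Its normal bundle in $\pi^{-1}\B(z_1,\dots,z_\ell)$ is $(F_{i-1,p}^\tau)^*\otimes\mathcal O(1)$. So in (\ref{mult}) the local system on $D_j$ is changed by $x$ for $j<i$, and is unchanged for $j>i$. Adding $x$ exchanges cases (II) and (II$'$).

A chain in $Y'\setminus Y^+$ has a member $F\subset E'$ of odd degree. So some $D_j$ with $j<i$ is odd. With coefficients $x$ it carries the local system of case (II$'$), which has no cohomology. A chain in $Y^-\setminus Y'$ has a member $F\not\subset E'$ of odd degree. Then $E/F$ is odd, so some $D_j$ with $j>i$ is odd. With trivial coefficients it again carries the local system of case (II$'$). The K\"unneth formula proves the claim.

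Since $A'_\theta(y')=0$, the Gysin sequence of $\pi'$ identifies both $\HH^*(Y';0)$ and $\HH^*(Y';x)$ with $A_{(\alpha,\alpha-1)}(y')$, up to a shift and naturally in the thresholds. By (b), $H^*(\cH_p;\omega)\rightarrow\HH^*(Y';\omega)$ is therefore onto for $\omega\in\{0,x\}$. Together with Lemma \ref{chi} and the claim, this shows that $\pi^*$ maps onto $\HH^*(Y^+;x)$ and onto $\HH^*(Y^-;0)$. By (\ref{gysin}), both maps (\ref{twomaps}) are injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{induction}]
It suffices to treat finite $\theta$. Assume the theorem in all ranks less than $r$. Then (a) holds in rank $r$ by Lemmas \ref{perfect} and \ref{antiperfect}; in rank one there are no walls. If $y$ is odd, every wall is perfect, and descending from large thresholds gives (b).

By (a) and (\ref{wall}), crossing a wall adds to $P_t(A_\theta(y))$ the series
$$-t^{c(z,z')}P_t(A_\theta(z))P_t(A_{\theta'}(z')),$$
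multiplied by $(-t)^{-1}$ if $z$ and $z'$ are odd. By induction, this is exactly the sum of the new terms on the right of (c), namely those having $z$ as a partial sum. Both sides of (c) tend to $P_t(A(y))$ as $\theta\rightarrow(\infty,\infty)$, so (c) holds. Finally, (d) follows from Lemmas \ref{injI} and \ref{injII}.
\end{proof}

\section{Betti numbers of moduli spaces}\label{betti}

\begin{proof}[Proof of Theorem \ref{main}]
In case (I), tensor with a line bundle having the same $w$ as $E$. This makes $w=0$ and $d$ even, without changing $d$ modulo $r$. In both cases $y=(r,d)$ is now odd, $\eps$ is trivial on $\B(r,d,w)$, and $A(y)=H^*(\B(r,d,w))$. Take $\mu$ slightly greater than $d/r$. By Proposition \ref{support} and Theorem \ref{induction}(b),
$$A_{(0,0)}(y)=H^*(\B^{ss}(r,d,w)),$$
and every class in this group is tautological. The map $\B^{ss}(r,d,w)\rightarrow M(r,d,w)$ has fibre $B\R^*$, so it is an isomorphism on cohomology.

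The sum in Theorem \ref{induction}(c) runs over compositions $\rho$ and integers $\delta_i>s_id/r$. Fix the residues $\eta_i$ of the $\delta_i$ modulo $2$. The factors $P_t(A(z_i))$ are then given by Corollary \ref{table}; in case (I) only $\eta=0$ contributes. The numbers $\delta_i-s_id/r$ run independently through $2\langle\eta_i/2-s_id/2r\rangle+2\Z_{\geq0}$. Summing the geometric series by means of (\ref{codim}) gives the two formulas. They do not depend on $\Bbbk$, so there is no odd torsion.

It remains to consider (\ref{res}). As $r$ and $d$ are coprime, some product of powers of $\det R\Gamma(E)$ and $\det E_q$ has weight one under the scalars. Let $u$ be its first Chern class. The complex semistable stack has cohomology $H^*(M(r,d))[u]$. This ring maps onto $H^*(\B^{ss}(r,d,w))$, because its image contains the tautological classes. On the real stack $\det R\Gamma(E)$ is the complexification of a real line bundle, and $c_1(E_q)=0$ by (\ref{oddchern}). So $u$ maps to zero, and (\ref{res}) is onto.
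\end{proof}

\begin{remark}
Coprimality was used only to pass from the stack to the moduli space. Without it, the same formulas give the Poincar\'e series of $\B^{ss}(r,d,w)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{converse}]
Here $r$ is even and $b$ is odd, and either $w$ is separating or $b\geq3$. By \cite[\S\S2, 7, 9]{AB}, the image of (\ref{res}) lies in the image of the subalgebra $\mathcal T\subset H^*(\B(r,d,w);\Q)$ generated by the classes $\int_\gamma c_k$, for $\gamma\in H_*(\Sigma;\Q)$ and $k\leq r$. Unstable strata have codimension greater than $(r-1)(g-1)\geq2r-1$, so restriction to the semistable locus is injective in degrees up to $2r-1$. It suffices to show that $\mathcal T$ misses a class in that range.

Since $\int_{\sigma_*\gamma}c_k=(-1)^k\int_\gamma c_k$, the generators with $k<r$ contribute at most $\Pi_{r-1}$ to the series of $\mathcal T$. For $k=r$ the integral over $\Sigma$ vanishes for the same reason. The proof of Proposition \ref{BG} shows that $e=0$, and that $\int_Cc_r=0$ for every odd circle $C$. If $w$ is separating, we get $P_t(\mathcal T)\leq\Pi_{r-1}(1+t^{2r-1})^g$ coefficientwise. By Proposition \ref{BG}(1), this is too small in degree $2r-2$. Otherwise the odd circles are independent in $H_1(\Sigma;\Q)$, so $P_t(\mathcal T)\leq\Pi_{r-1}(1+t^{2r-1})^{g-b}$. This is too small in degree $2r-1$.
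\end{proof}

We end with some examples. In rank two, Theorem \ref{main}(II) gives $(1+t)^g(1+t^3)^{g-1}$, in agreement with \cite{B3}. In rank three the compositions $(3)$ and $(1,1,1)$ give (\ref{rank3}). In rank four, case (II) gives
$$(1+t)^g\,\frac{(1+t^3)^g(1+t^5)^g(1+t^7)^{g-1}-t^{4g-1}(1+t)^{g+1}(1+t^3)^{2g-2}}{(1-t^4)^2}.$$
For $g=2$ and $r=3,4,5$, the polynomial $P_t(M(r,d,w))/(1+t)^2$ is respectively
$$1+2t^3+2t^4+2t^5+t^8,$$
$$(1+t^3)^2(1+2t^4+2t^5+t^9),$$
\begin{multline*}
1+2t^3+2t^4+2t^5+t^6+6t^7+9t^8+6t^9+6t^{10}+12t^{11}+18t^{12}\\
+12t^{13}+6t^{14}+6t^{15}+9t^{16}+6t^{17}+t^{18}+2t^{19}+2t^{20}+2t^{21}+t^{24}.
\end{multline*}

\appendix
\section{Review of Borel--Moore homology}\label{app}

Let $\cX=[R/GL_N(\R)]$ be a smooth quotient stack. A space $Y$ over $\cX$ is given by an equivariant map $f:Y_R\rightarrow R$. In this paper $Y_R$ is locally compact Hausdorff and has a finite stratification by semialgebraic manifolds. For a local system $\omega$ on $\cX$, put
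$$\HH^j(Y;\omega)=H^j_{O_N}(Y_R;f^!\omega).$$
This is equivariant Borel--Moore homology, indexed by codimension in $\cX$ and twisted by the orientation system of $\cX$. It does not depend on the presentation, and $\HH^*(\cX;\omega)=H^*(\cX;\omega)$. We use the following standard properties; see \cite{FM,KS}, and \cite{BL} for the equivariant setting.

\begin{itemize}
\item[(A1)] The groups are $H^*(\cX)$-modules. They admit proper push-forward and open restriction, and these commute. A closed subspace $Z\subset Y$ gives an exact sequence
$$\HH^j(Z)\rightarrow\HH^j(Y)\rightarrow\HH^j(Y\setminus Z)\rightarrow\HH^{j+1}(Z).$$
\item[(A2)] Suppose that $Y$ lies over a smooth stack $\cX'\rightarrow\cX$ with virtual normal bundle $\mathcal N$ of rank $c$. Then $\HH^j(Y;\omega)$, formed over $\cX$, equals $\HH^{j-c}(Y;\omega+w_1(\mathcal N))$, formed over $\cX'$.
\item[(A3)] There is a pull-back along any map of smooth base stacks. It is an isomorphism for vector bundles and vector bundle stacks. The K\"unneth formula and the Gysin sequence hold.
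\item[(A4)] If every fibre of $f$ has $H^*_c=0$, then $Rf_!\Bbbk=0$, and so $\HH^*(Y;\omega)=0$.
\item[(A5)] Restriction from $O_N$ to a maximal torus $T$ is injective, since $2$ is invertible. Suppose that $T$ acts on a space $Z$ as above with finitely many isotropy groups, each in the kernel of one of the characters $\psi_1,\dots,\psi_k$. Then a power of $\prod c_1(\psi_i)$ annihilates $\HH^*_T(Z;\omega)$.
\end{itemize}

The last statement is the localization theorem \cite{Q1}. By (A1) it reduces to the case of a single isotropy group. There the line bundle of some $\psi_i$ descends to the finite-dimensional space $Z/T$, so its Chern class is nilpotent.

Over $\B(y)$ we take the limit over bounded open substacks. Each of our spaces has finitely many strata below any given codimension. In each stratum, the part lying outside a large bounded substack has large codimension, because one of the graded pieces must be very unstable. So the limit is attained in each degree, and the properties above persist.

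\begin{thebibliography}{BHH}

\bibitem[AB]{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem[B1]{B1} T.~Baird, \emph{Moduli spaces of vector bundles over a real curve: $\Z/2$-Betti numbers}, Canad. J. Math. \textbf{66} (2014), 961--992; arXiv:1207.4960.

\bibitem[B2]{B2} T.~Baird, \emph{Classifying spaces of twisted loop groups}, Algebr. Geom. Topol. \textbf{16} (2016), 211--229.

\bibitem[B3]{B3} T.~Baird, \emph{Cohomology of the moduli space of rank two, odd degree vector bundles over a real curve}, SIGMA \textbf{12} (2016), 072.

\bibitem[B4]{B4} T.~Baird, \emph{Moduli spaces of vector bundles with fixed determinant over a real curve}, arXiv:1703.00778.

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

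\bibitem[BHH]{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise, \emph{The moduli space of stable vector bundles over a real algebraic curve}, Math. Ann. \textbf{347} (2010), 201--233.

\bibitem[BS]{BS} E.~Brugall\'e and F.~Schaffhauser, \emph{Maximality of moduli spaces of vector bundles on curves}, arXiv:2111.10959.

\bibitem[DN]{DN} L.~Dal Molin and F.~Neumann, \emph{Cohomology of the moduli stacks of real vector bundles on type I real algebraic curves}, arXiv:2605.30298.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. \textbf{31} (1981), no.~243.

\bibitem[HL]{HL} N.-K. Ho and C.-C.~M. Liu, \emph{Anti-perfect Morse stratification}, arXiv:0808.3974.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LR]{LR} G.~Laumon and M.~Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. \textbf{7} (1996), 29--45.

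\bibitem[LS]{LS} C.-C.~M. Liu and F.~Schaffhauser, \emph{The Yang--Mills equations over Klein surfaces}, J. Topol. \textbf{6} (2013), 569--643.

\bibitem[OT]{OT} C.~Okonek and A.~Teleman, \emph{Abelian Yang--Mills theory on Real tori and Theta divisors of Klein surfaces}, Comm. Math. Phys. \textbf{323} (2013), 813--858.

\bibitem[O]{O} S.~Orlik, \emph{Kohomologie von Periodenbereichen \"uber endlichen K\"orpern}, J. Reine Angew. Math. \textbf{528} (2000), 201--233.

\bibitem[Q1]{Q1} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring, I}, Ann. of Math. \textbf{94} (1971), 549--572.

\bibitem[Q2]{Q2} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[S]{S} F.~Schaffhauser, \emph{Real points of coarse moduli schemes of vector bundles on a real algebraic curve}, J. Symplectic Geom. \textbf{10} (2012), 503--534.

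\bibitem[Z]{Z} D.~Zagier, \emph{Elementary aspects of the Verlinde formula and of the Harder--Narasimhan--Atiyah--Bott formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 445--462.

\end{thebibliography}

\end{document}
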